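\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\Sylv}{Sylv}
\DeclareMathOperator{\Sres}{Sres}
\DeclareMathOperator{\Res}{Res}
\newcommand{\V}{\mathcal V}

\title{Sylvester's Double Sums: a short proof of the general case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sylvester attached a family of double sums to the roots of two polynomials.
D'Andrea, Hong, Krick and Szanto evaluated the whole family in terms of
subresultants and their B\'ezout coefficients. We give a short, self-contained
proof of their theorem. When the variable $x$ is treated as one more root, the
double sums become the coefficients of homogeneous polynomials in three
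variables. Invariance under translation determines these polynomials up to two
constants, and the theorem is read off from a single product formula.
\end{abstract}

\section{Introduction}

Fix disjoint sets of indeterminates $A$ and $B$, of sizes $m$ and $n$ with
$1\le m\le n$, and one further indeterminate $x$. For finite sets $X$ and $Y$ put
$R(X,Y):=\prod_{\xi\in X,\,\eta\in Y}(\xi-\eta)$. Empty products equal $1$, and
we write $x$ for $\{x\}$. The \emph{double sums} of \citet{sylv} are
\[
\Sylv^{p,q}(A,B;x):=
\sum_{\substack{A'\subset A,\ B'\subset B\\ |A'|=p,\ |B'|=q}}
R(x,A')\,R(x,B')\,\frac{R(A',B')\,R(A'',B'')}{R(A',A'')\,R(B',B'')},
\]
where $0\le p\le m$, $0\le q\le n$, $A'':=A\setminus A'$ and
$B'':=B\setminus B'$. The problem is to express them through the coefficients of
\[
f=f(x):=R(x,A)\qquad\text{and}\qquad g=g(x):=R(x,B).
\]
For example, $\Sylv^{0,0}(A,B;x)=R(A,B)$ is the resultant $\Res(f,g)$.

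The answer depends on the position of $d:=p+q$ relative to $m$ and $n$.
Sylvester treated $d<n$ and $d=m=n$, leaving a constant undetermined when
$m<d=n-1$. His formula for small $d$ was proved again by \citet{LP},
\citet{DHKS07} and \citet{RS11}, and was extended to multiple roots by
\citet{RS20}. We know of three proofs that cover every pair $(p,q)$.

\begin{enumerate}
\item[(1)] \citet{DHKS09}, to whom the complete result is due, collect the sums
with a given $d$ in a determinant with one parameter. They evaluate it by a
matrix factorization, which requires two auxiliary polynomials chosen according
to the range of $d$.

\item[(2)] \citet{KS12} specialize $x$ to the roots and verify the formulas by
several inductions.

\item[(3)] \citet{KSV17} derive an Exchange Lemma from multivariate symmetric
Lagrange interpolation. With these two tools they treat the ranges $d<m$,
$m\le d<n$ and $d\ge n$ in turn.
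\end{enumerate}

\noindent The proof given here is simpler in two respects.

\begin{itemize}
\item \textbf{One identity}: All the sums with $d<m+n$ are, up to sign,
coefficients of the polynomials computed in Theorem~\ref{product}. The binomial
coefficients and the vanishing range both come from a factor $(v-u)^j$. The sums
with $p+q=j$ and with $p+q=m+n-j-1$ lie in the same polynomial, so large values
of $d$ need no argument of their own.

\item \textbf{One tool}: Apart from row operations, we need only one Laplace
expansion of Vandermonde type (Lemma~\ref{laplace}), which is applied twice.
There is no induction, no interpolation theory and no auxiliary system to solve.
Sylvester's single-sum formula for the subresultant is obtained along with the
other cases.
\end{itemize}

The statement uses the following notation. Let $0\le j\le m$ and $j<n$. Let $M_j$
be the matrix with $m+n-2j$ rows and $m+n-2j-1$ columns whose rows list the
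coefficients of $t^{m+n-j-1},\dots,t^{j+1}$ in
\[
t^{n-j-1}f(t),\ \dots,\ f(t),\quad t^{m-j-1}g(t),\ \dots,\ g(t).
\]
Define $F_j$ and $G_j$ as the determinants obtained by appending to $M_j$ the
last column
\[
(x^{n-j-1},\dots,1,\ 0,\dots,0)^{\mathsf T}
\qquad\text{and}\qquad
(0,\dots,0,\ x^{m-j-1},\dots,1)^{\mathsf T},
\]
respectively. They are the B\'ezout coefficients of the $j$-th subresultant
\begin{equation}\label{sres}
\Sres_j(f,g):=F_j\,f+G_j\,g .
\end{equation}
When $j=m<n$, the first matrix is unitriangular and the second has a zero column,
so $F_m=1$ and $G_m=0$.

\begin{main}[\citealp{DHKS09}]
For $1\le m\le n$, $0\le p\le m$ and $0\le q\le n$, write $d:=p+q$,
$k:=m+n-d-1$ and $\sigma:=q(m-p)+n(d-m)+d+n-q-1$. Then
\[
\Sylv^{p,q}(A,B;x)=
\begin{cases}
(-1)^{p(m-d)}\binom dp\Sres_d(f,g) & \text{if } 0\le d<m \text{ or } m=d<n,\\[1mm]
0 & \text{if } m<d<n-1,\\[1mm]
(-1)^{(m+q)(p+1)}\binom mp f & \text{if } m<d=n-1,\\[1mm]
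(-1)^{\sigma}\Big(\binom k{m-p}F_k\,f-\binom k{n-q}G_k\,g\Big)
  & \text{if } n\le d\le m+n-1,\\[1mm]
\Res(f,g)\,fg & \text{if } d=m+n.
\end{cases}
\]
\end{main}

Several ingredients of our proof come from earlier work. Generating the double
sums by the Laplace expansion of a weighted Vandermonde matrix, and subtracting
one block of its rows from the other, are ideas of \citet{DHKS07,DHKS09}. The
variable $x$ appears as a Vandermonde node in the definition of double sums given
by \citet{RS20}. Lemma~\ref{cofactors} goes back to \citet[Art.~29]{sylv}; see
also \citet{KS12} and \citet[Cor.~3.10]{KSV17}. We prove it by viewing $G_j$ as a
principal subresultant with $x$ adjoined to the roots, as in \citet{DKSV19}, and
then multiplying by a Vandermonde matrix, as in \citet[Lemma~2]{DHKS07}. What is
new, to our knowledge, is to give $x$ a weight of its own alongside $A$ and $B$,
and the product formula that results.

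\section{Proof}

We work over the field $K:=\mathbb Q(A,B,x)$. Let
$\Gamma=\{\gamma_1,\dots,\gamma_N\}$ be an ordered set of distinct elements of
$K$; its subsets inherit the order. For functions $\varphi_1,\dots,\varphi_N$ of
$t\in\Gamma$, write
\[
|\varphi_1,\dots,\varphi_N|_\Gamma:=\det\big(\varphi_i(\gamma_l)\big)_{i,l},
\qquad
\V(\Gamma):=|t^{N-1},\dots,1|_\Gamma=\prod_{i<l}(\gamma_i-\gamma_l).
\]
For $0\le e\le N$ and a function $h$ from $\Gamma$ to a commutative $K$-algebra,
put
\[
D_e(\Gamma,h):=\sum_{S\subset\Gamma,\ |S|=e}
\frac{\prod_{\gamma\in S}h(\gamma)}{R(S,\Gamma\setminus S)} .
\]

\begin{lem}\label{laplace}
We have
\[
\V(\Gamma)\,D_e(\Gamma,h)=|t^{e-1}h,\dots,h,\ t^{N-e-1},\dots,1|_\Gamma .
\]
In particular, if $2e\le N$, then adding a constant to $h$ does not change
$D_e(\Gamma,h)$.
\end{lem}

\begin{proof}
Expand the determinant along its first $e$ rows. The set of columns $S$
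contributes
$\varepsilon\,\V(S)\V(\Gamma\setminus S)\prod_{\gamma\in S}h(\gamma)$, where
$\varepsilon$ is the sign of the permutation that moves $S$ to the front of
$\Gamma$. The same permutation gives
$\V(\Gamma)=\varepsilon\,\V(S)\V(\Gamma\setminus S)R(S,\Gamma\setminus S)$, and
the formula follows. If $e\le N-e$, then adding a constant to $h$ adds to each of
the first $e$ rows a multiple of one of the last $N-e$ rows.
\end{proof}

Now let
\[
C:=A\cup B\cup x,\qquad \rho:=R(A,B)\,R(x,A)\,R(x,B).
\]
Take new variables $u,v,w$, and let $\omega$ be the function on $C$ that equals
$u$ on $A$, $v$ on $B$ and $w$ at $x$. For $0\le j<m+n$ define
\[
Z_j(u,v,w):=\rho\,D_{j+1}(C,\omega)
=\sum_{S\subset C,\ |S|=j+1}\frac{\rho}{R(S,C\setminus S)}\;
u^{|S\cap A|}\,v^{|S\cap B|}\,w^{|S\cap\{x\}|}.
\]
We write $[u^av^bw^c]\,Z_j$ for the coefficient of $u^av^bw^c$. Each double sum
with $d<m+n$ occurs twice among these coefficients.

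\begin{prop}\label{coefficients}
If $d=p+q<m+n$ and $k=m+n-d-1$, then
\begin{align}
\Sylv^{p,q}(A,B;x)&=(-1)^{q(m-p)}\,[u^pv^qw]\,Z_d \label{small}\\
&=(-1)^{q(m-p)+(k+1)(m+n)}\,[u^{m-p}v^{n-q}w^0]\,Z_k. \label{large}
\end{align}
\end{prop}

\begin{proof}
The sets that contribute to \eqref{small} are $S=A'\cup B'\cup x$ with $|A'|=p$
and $|B'|=q$. For such a set,
\[
R(S,C\setminus S)=R(A',A'')\,R(B',B'')\cdot R(A',B'')\,R(B',A'')\,R(x,A'')\,R(x,B'').
\]
Since $R(B',A'')=(-1)^{q(m-p)}R(A'',B')$, dividing $\rho$ by the last four
factors leaves
\[
(-1)^{q(m-p)}R(x,A')\,R(x,B')\,R(A',B')\,R(A'',B'').
\]
This proves \eqref{small}. The sets that contribute to \eqref{large} are the
complements of these sets $S$. Passing to the complement multiplies
$R(S,C\setminus S)$ by $(-1)^{(k+1)(m+n-k)}=(-1)^{(k+1)(m+n)}$.
\end{proof}

Only the coefficients of $u^{j+1}$ and $v^{j+1}$ in $Z_j$ will have to be
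computed. The next lemma supplies them.

\begin{lem}\label{cofactors}
If $0\le j\le m$ and $j<n$, then
\[
G_j=\sum_{\substack{S\subset A\\ |S|=j+1}}
\frac{R(A\setminus S,B\cup x)}{R(A\setminus S,S)},
\qquad
F_j=(-1)^{(m-j)(n-j)}\sum_{\substack{S\subset B\\ |S|=j+1}}
\frac{R(B\setminus S,A\cup x)}{R(B\setminus S,S)}.
\]
\end{lem}

\begin{proof}
For $j=m$ the first formula reads $0=0$. Let $j<m$, and put
$h(t):=(t-x)g(t)=R(t,B\cup x)$. In the matrix of $G_j$, going downwards, subtract
from each $g$-row but the last $x$ times the row below it. The last column
becomes $(0,\dots,0,1)^{\mathsf T}$. Expanding along it shows that $G_j$ is the
determinant, in the basis $t^{m+n-j-1},\dots,1$, of the polynomials
\[
t^{n-j-1}f(t),\dots,f(t),\quad t^{m-j-2}h(t),\dots,h(t),\quad t^j,\dots,1;
\]
the rows $t^j,\dots,1$ merely remove the last $j+1$ columns.

The first $n-j$ of these polynomials span the multiples of $f(t)$ of degree less
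than $m+n-j$. We may therefore replace the other $m$ by their remainders
$r_1,\dots,r_m$ modulo $f(t)$. The matrix is then block triangular, and its first
block is unitriangular because $f$ is monic. So $G_j$ is the determinant of
$r_1,\dots,r_m$ in the basis $t^{m-1},\dots,1$. Multiplying by the Vandermonde
matrix of $A$, on which $f$ vanishes, we get
\[
G_j\,\V(A)=|r_1,\dots,r_m|_A=|t^{m-j-2}h,\dots,h,\ t^j,\dots,1|_A .
\]
By Lemma~\ref{laplace}, $G_j=D_{m-j-1}(A,h)$. Indexing this sum by complements
gives the first formula.

This argument used only $j<m$ and $j\le n$. For $j<n$ and $j\le m$ it therefore
applies with $f$ and $g$ exchanged. It gives the second formula, because
exchanging the two blocks of rows of $F_j$ produces the sign
$(-1)^{(m-j)(n-j)}$.
\end{proof}

We can now determine $Z_j$.

\begin{thm}\label{product}
If $0\le 2j<m+n$, then
\[
Z_j(u,v,w)=
\begin{cases}
(-1)^{jm}\,(v-u)^j\,\big((w-v)\,F_j\,f+(w-u)\,G_j\,g\big) & \text{if } j\le m,\\[1mm]
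0 & \text{if } j>m.
\end{cases}
\]
\end{thm}

\begin{proof}
Since $2(j+1)\le m+n+1=|C|$, Lemma~\ref{laplace} gives
$Z_j(u,v,w)=Z_j(0,v-u,w-u)$. By definition, $Z_j$ is homogeneous of degree $j+1$
and has degree at most $1$ in $w$. Hence it is a $K$-linear combination of
$(v-u)^{j+1}$ and $(v-u)^j(w-u)$, which we write as
\[
Z_j=(v-u)^j\big(\lambda\,(w-v)+\mu\,(w-u)\big),\qquad \lambda,\mu\in K.
\]
As $\deg_uZ_j\le|A|=m$, this forces $Z_j=0$ when $j>m$.

Let $j\le m$, and note that $j<n$. The coefficient of $u^{j+1}$ in $Z_j$ is
$(-1)^{j+1}\mu$, and it comes from the sets $S\subset A$. For these,
\[
\frac{\rho}{R(S,C\setminus S)}
=\frac{(-1)^m\,g\,R(A,B\cup x)}{R(S,A\setminus S)\,R(S,B\cup x)}
=(-1)^{m+(j+1)(m-j-1)}\,g\,\frac{R(A\setminus S,B\cup x)}{R(A\setminus S,S)} .
\]
The coefficient of $v^{j+1}$ is $-\lambda$. It comes in the same way from the
sets $S\subset B$, with $\rho=(-1)^{(m+1)n}f\,R(B,A\cup x)$. Summing over $S$ by
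Lemma~\ref{cofactors}, we obtain
\begin{align*}
\mu&=(-1)^{(j+1)+m+(j+1)(m-j-1)}\,G_j\,g=(-1)^{jm}\,G_j\,g,\\
\lambda&=(-1)^{1+(m+1)n+(j+1)(n-j-1)+(m-j)(n-j)}\,F_j\,f=(-1)^{jm}\,F_j\,f.
\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of the Main Theorem]
For $d=m+n$ the sum has the single term $\rho=\Res(f,g)\,fg$. Let $d<m+n$. Since
$d+k=m+n-1$, Theorem~\ref{product} applies to $j:=\min\{d,k\}$, and it remains to
read off a coefficient. All congruences below are modulo $2$.

If $d<m$ or $m=d<n$, then $j=d$. By \eqref{sres},
\[
[u^pv^qw]\,Z_d=(-1)^{dm+p}\binom dp\Sres_d(f,g).
\]
Now use \eqref{small} and $q(m-p)+dm+p\equiv p(m+q+1)\equiv p(m-d)$.

If $m<d<n-1$, then both $d$ and $k$ exceed $m$. So $Z_j=0$, and the sum vanishes
by \eqref{small} or \eqref{large}.

If $n\le d\le m+n-1$ or $m<d=n-1$, then $j=k\le m$. Since $(m-p)+(n-q)=k+1$,
\[
[u^{m-p}v^{n-q}w^0]\,Z_k
=(-1)^{km+1+m-p}\left(\binom k{m-p}F_k\,f-\binom k{n-q}G_k\,g\right).
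\]
Together with the sign in \eqref{large}, the exponent of $-1$ is congruent to
\[
q(m-p)+(k+1)n+p+1 .
\]
Substituting $k+1=m+n-d$ and $p=d-q$ shows that this is congruent to $\sigma$,
which proves the fourth case. In the third case we have $k=m$, $F_m=1$, $G_m=0$
and $n=p+q+1$, and the exponent is
$q(m-p)+(m+1)(p+q+1)+p+1\equiv(m+q)(p+1)$.
\end{proof}

\end{document}
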